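\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,titlesec}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Ind}{\mathbf{1}}
\let\epsilon\varepsilon
\titleformat{\section}{\centering\normalfont\Large\scshape}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\centering\normalfont\large\scshape}{}{0em}{}

\title{\scshape Existence and smoothness of extremizers \\ for convolution with \\ arbitrary probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T\colon L^p\to L^q$, $1<p<q<\infty$, be a bounded operator given by convolution with a probability measure on $\R^d$ or $\T^d$. We prove that extremizing sequences are precompact modulo translation if and only if the norm of $T$ cannot be approached by functions living on sets of vanishing measure. In that case extremizers exist, and they are strictly positive and smooth up to a constant factor. This covers every non-endpoint pair $(p,q)$ and removes both Fourier decay and compact support from a theorem of Tautges. Examples show that existence and smoothness can each fail at an endpoint.
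\end{abstract}

\section{Introduction}

Fix $d\ge1$ and let $\X$ be $\R^d$ or $\T^d$. A Borel probability measure $\sigma$ on $\X$ defines the operator
\[
Tf(x)=\int_\X f(x-y)\,d\sigma(y).
\]
Our terminology follows \cite{Tautges}. The pair $(p,q)$ is \textit{valid} if $T\colon L^p(\X)\to L^q(\X)$ is bounded. It is \textit{non-endpoint} if all pairs sufficiently close to it are valid. Given a valid pair with $1<p<q<\infty$, put
\[
A=\|T\|_{p,q},\qquad A_*=\lim_{\delta\to0}\,\sup\big\{\|Tf\|_q:\ \|f\|_p\le1,\ |\{f\neq0\}|\le\delta\big\}.
\]
We call $f\ne0$ an \textit{extremizer} if $\|Tf\|_q=A\|f\|_p$, and \textit{normalized} if $\|f\|_p=1$. A sequence of normalized functions $f_n$ is \textit{extremizing} if $\|Tf_n\|_q\to A$.

At a non-endpoint pair, $(a,q)$ is valid for some $a<p$. H\"older's inequality then bounds the supremum above by $C\delta^{1/a-1/p}$, so $A_*=0<A$.

\begin{theorem}\label{T: main}
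Let $\sigma$ be any Borel probability measure on $\X$ and let $1<p<q<\infty$ be a valid pair. All extremizing sequences are precompact in $L^p(\X)$ (modulo translation if $\X=\R^d$) if and only if $A_*<A$. In particular, precompactness holds and extremizers exist at every non-endpoint pair.

Suppose that $A_*<A$, or that $\widehat\sigma(\xi)\to0$ as $|\xi|\to\infty$. Then every extremizer is a unimodular multiple of a function $f$ with the following properties.
\begin{enumerate}
\item $f$ is strictly positive and smooth, and $\partial^\alpha f\in L^p\cap L^\infty$ for every multi-index $\alpha$.
\item If $\X=\T^d$, then $f$ is real analytic.
\item If $\X=\R^d$, then $f$ is a Schwartz function if and only if $\sigma$ has finite moments of all orders. If $\sigma$ has compact support, there are $c,C>0$ with
\[
\exp(-Ce^{C|x|})\le f(x)\le C\exp(-ce^{c|x|}).
\]
\end{enumerate}
\end{theorem}

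One cannot extend the conclusions to all valid pairs, and at an endpoint the answer depends on the measure.

\begin{theorem}\label{T: sharp}
\begin{enumerate}
\item Let $\sigma$ be normalized surface measure on the unit sphere of $\R^d$, $d\ge3$. If $q$ is an integer with $2\le q\le d-1$ and $\frac dp=d-1+\frac1q$, then $(p,q)$ is valid and has no extremizers.
\item For the unit circle in $\R^2$, the corresponding endpoint pair $(p,q)=(\frac43,2)$ satisfies $A_*<A$.
\item There is a probability measure on $\T$ for which $(2,6)$ is valid and has an unbounded extremizer.
\end{enumerate}
\end{theorem}

The closest earlier result is due to Tautges (\cite{Tautges}). He assumes that $\sigma$ has compact support, that $|\widehat\sigma(\xi)|\lesssim\langle\xi\rangle^{-a}$ for some $a>0$, and that $(p,q)$ is non-endpoint. He obtains precompactness and shows that extremizers are bounded, locally smooth and, up to a constant factor, locally bounded below. Fourier decay enters each of these conclusions, because it makes $T$ gain derivatives. Many $L^p$-improving measures have no decay at all, such as the Cantor--Lebesgue measure (\cite{Oberlin}) and many Riesz products (\cite{Bonami}, \cite{Ritter}). Theorem \ref{T: main} shows, for instance, that non-endpoint extremizers for the Cantor--Lebesgue measure on $\R$ exist and are Schwartz functions, although $T$ has no smoothing effect on the scale of $L^2$ Sobolev spaces.

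For kernels that are functions, existence was studied by Pearson (\cite{Pearson}), Kalachev and Sadov (\cite{KS}), and Sadov (\cite{Sadov}). The last of these treats operators that are norm limits of convolutions with bounded, compactly supported functions. Those kernels need not be positive or integrable, but the operators are locally compact and have $A_*=0$. For scale-invariant operators, existence was proved by Lieb for Riesz potentials (\cite{Lieb}) and by Christ for the paraboloid (\cite{Christ}). Christ and Xue proved smoothness for the paraboloid (\cite{ChristXue}). Comparing a sharp constant with a concentration threshold, as we do with $A_*$, is a familiar idea from the work of Brezis and Nirenberg (\cite{BN}) and Lions (\cite{Lions}).

Without local compactness, the new difficulty is that extremizing sequences may oscillate. We exploit the fact that oscillations at widely separated frequencies can be multiplied together. If one oscillation gave a gain, a long product would make $T$ unbounded. If it merely cost nothing, a long product would concentrate and force $A_*=A$. The same argument shows that the linearized Euler--Lagrange operator is Fredholm, and smoothness then comes from translation invariance. The product argument is a relative of the tensorization of hypercontractive inequalities (\cite{Bonami}, \cite{Beckner}). Related restrictions are known for the Fourier transforms of $L^p$-improving measures (\cite{GHR}) and for the spectra of hyperbounded operators (\cite{Miclo}, \cite{Gluck}). The latter place the essential spectral radius below $1$, whereas we need it strictly below $\frac{p-1}{q-1}$.

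We do not decide whether $A_*<A$ for the sphere at the vertex $(p,q)=(\frac{d+1}d,d+1)$, or whether extremizers on $\R^d$ are real analytic.

\subsection{Notation}

Throughout, $1<p<q<\infty$ is a valid pair and
\[
r=q',\qquad \kappa=\frac{q-1}{p-1}=\frac1{(p-1)(r-1)}.
\]
The condition $p<q$ says that $\kappa>1$, or equivalently that $\frac1p+\frac1r>1$. We write $\tau^hf(x)=f(x+h)$ and $(u\otimes v)(x,x')=u(x)v(x')$. The norm of $L^s(\mu)$ is $\|\cdot\|_{s,\mu}$. Define a measure $\Lambda$ on $\X\times\X$ by
\[
\int\Phi\,d\Lambda=\iint\Phi(x-y,x)\,d\sigma(y)\,dx .
\]
Both marginals of $\Lambda$ are Lebesgue measure, and $\int f\otimes g\,d\Lambda=\langle Tf,g\rangle$. Implicit constants may depend on $p,q,d,\sigma$ and on the extremizer under discussion.

\section{Near-extremizers are localized}

We first control the height of near-extremizers and then their position.

\begin{lemma}\label{L: height}
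Assume $A_*<A$. For every $\epsilon>0$ there are $M,\eta>0$ such that $\|f\Ind_{f>M}\|_p\le\epsilon$ whenever $f\ge0$, $\|f\|_p\le1+\eta$ and $\|Tf\|_q\ge(1-\eta)A$.
\end{lemma}
\begin{proof}
Otherwise there are $f_n\ge0$ with $\|f_n\|_p\to1$, $\|Tf_n\|_q\to A$ and $\|f_n\Ind_{f_n>n}\|_p>\epsilon$. Along a subsequence, $m(M)=\lim_n\|f_n\Ind_{f_n>M}\|_p^p$ exists for every $M\in\N$. These numbers decrease to some $m\in[\epsilon^p,1]$. Choose $M_n\to\infty$ so slowly that $\psi_n=f_n\Ind_{f_n>M_n}$ satisfies $\|\psi_n\|_p^p\to m$.

Fix $M$ and let $\phi_n=f_n\Ind_{f_n\le M}$. We have $|\{\psi_n\ne0\}|\to0$, and hence
\[
\int(T\phi_n)^{q-1}T\psi_n\le M^{q-1}\|\psi_n\|_1\to0 .
\]
For every $\theta>0$ and $a,b\ge0$ one has $(a+b)^q\le(1+\theta)(a^q+b^q)+C_\theta a^{q-1}b$. Therefore
\[
\limsup_n\|T(\phi_n+\psi_n)\|_q^q\le A^q(1-m)^{q/p}+A_*^qm^{q/p}\le A^q(1-m)+A_*^qm .
\]
Since $\|f_n-\phi_n-\psi_n\|_p^p\to m(M)-m$, letting $M\to\infty$ gives $A^q\le A^q(1-m)+A_*^qm<A^q$, a contradiction.
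\end{proof}

\begin{lemma}\label{L: space}
Assume $A_*<A$ and $\X=\R^d$. For every extremizing sequence $f_n\ge0$ there are points $x_n$ with
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\|f_n\Ind_{\R^d\setminus B(x_n,R)}\|_p=0 .
\]
\end{lemma}
\begin{proof}
Let $g_n=(Tf_n/\|Tf_n\|_q)^{q-1}$, so that $\|g_n\|_r=1$. Tile $\R^d$ by a uniformly random translate of the grid of cubes $Q$ of side $L$. The points $x$ and $x-y$ lie in different cubes with probability at most $\min\{1,d|y|/L\}$. Put $d\sigma_L=\min\{1,d|y|/L\}\,d\sigma$. For some translate of the grid,
\[
\|Tf_n\|_q=\langle Tf_n,g_n\rangle\le\sum_Q\langle T(f_n\Ind_Q),g_n\Ind_Q\rangle+\|\sigma_L*f_n\|_q .
\]
By H\"older's inequality, the sum is at most $A(\sum_Q\|f_n\Ind_Q\|_p^q)^{1/q}\le A\sup_Q\|f_n\Ind_Q\|_p^{1-p/q}$. Also
\[
\|\sigma_L*f_n\|_q\le A\|f_n\Ind_{f_n>M}\|_p+\sigma_L(\R^d)M^{1-p/q},
\]
and $\sigma_L(\R^d)\to0$ as $L\to\infty$. Lemma \ref{L: height} now gives $\lim_{L\to\infty}\liminf_n\sup_x\|f_n\Ind_{B(x,L)}\|_p=1$. Choose $L_0$ and $x_n$ so that $B(x_n,L_0)$ carries more than half of the integral of $f_n^p$ for large $n$. Every other ball with this property meets $B(x_n,L_0)$, and the lemma follows.
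\end{proof}

\section{Extremizers exist}

Let $u_n,v_n\ge0$ be uniformly bounded functions on $\X$. We say that they generate the \textit{limit quadruple} $(\alpha,\beta,\gamma,\omega)$ if
\[
u_n^p\to\alpha,\quad v_n^r\to\beta,\quad u_n\to\omega\quad\text{weak-$*$ in }L^\infty(\X),\qquad u_n\otimes v_n\to\gamma\quad\text{weak-$*$ in }L^\infty(\Lambda).
\]
These topologies are compact and metrizable on closed balls, so any such pair of sequences generates a limit quadruple along a subsequence. Bounded functions $u,v\ge0$, viewed as constant sequences, generate $(u^p,v^r,u\otimes v,u)$.

\begin{lemma}\label{L: products}
The componentwise product of two limit quadruples is a limit quadruple. Every limit quadruple satisfies
\begin{equation}\label{E: key}
\gamma\le\alpha^{1/p}\otimes\beta^{1/r}\qquad\Lambda\text{-almost everywhere}.
\end{equation}
\end{lemma}
\begin{proof}
Let $(u_n,v_n)$ and $(\tilde u_m,\tilde v_m)$ generate the two quadruples, and consider $(u_n\tilde u_m,v_n\tilde v_m)$. Multiplication by a bounded function is weak-$*$ continuous. So letting first $m\to\infty$ and then $n\to\infty$ yields the product quadruple. By metrizability, a diagonal sequence $m=m(n)$ generates it.

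For a bounded set $K$ we have $\Lambda(K\times K)<\infty$. Every limit quadruple therefore satisfies
\begin{equation}\label{E: integrated}
\int_{K\times K}\gamma\,d\Lambda=\lim_n\langle T(u_n\Ind_K),v_n\Ind_K\rangle\le A\Big(\int_K\alpha\Big)^{1/p}\Big(\int_K\beta\Big)^{1/r}.
\end{equation}
Multiply the given quadruple by the one generated by $u=(\alpha+\epsilon)^{-1/p}$ and $v=(\beta+\epsilon)^{-1/r}$. The first two entries of the product are at most $1$, and the third is $\tilde\gamma=\gamma\cdot(u\otimes v)$. Applying \eqref{E: integrated} to the $k$th power of this product gives
\[
\int_{K\times K}\tilde\gamma^k\,d\Lambda\le A|K|^{1/p+1/r}\qquad\text{for all }k\in\N.
\]
Hence $\tilde\gamma\le1$ almost everywhere. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main} existence]
Assume $A_*<A$. Let $f_n\ge0$ be extremizing and let $g_n=(Tf_n/\|Tf_n\|_q)^{q-1}$. On $\R^d$, translate so that Lemma \ref{L: space} holds with $x_n=0$. For $N\in\N$ put
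\[
f_n^N=\min\{f_n,N\}\Ind_{B(0,N)},\qquad g_n^N=\min\{g_n,N\},
\]
omitting the indicator on $\T^d$. Lemmas \ref{L: height} and \ref{L: space} give $\lim_N\limsup_n\|f_n-f_n^N\|_p=0$.

Pass to a subsequence along which $(f_n^N,g_n^N)$ generates a limit quadruple $(\alpha_N,\beta_N,\gamma_N,\omega_N)$ for every $N$. All four entries increase with $N$. Define $f^p=\lim\alpha_N$ and $g^r=\lim\beta_N$. Then $\|f\|_p\le1$ and $\|g\|_r\le1$. For $N\ge M$,
\[
\langle Tf_n^N,g_n^N\rangle\ge\langle Tf_n^M,g_n^N\rangle\ge\|Tf_n\|_q-A\|f_n-f_n^M\|_p-MN^{1-r},
\]
because $Tf_n^M\le M$ and $\|g_n-g_n^N\|_1\le N^{1-r}$. The left side tends to $\int\gamma_N\,d\Lambda$ as $n\to\infty$. Letting $N\to\infty$ and then $M\to\infty$, and using \eqref{E: key}, we obtain
\begin{equation}\label{E: gamma N}
A\le\lim_{N\to\infty}\int\gamma_N\,d\Lambda\le\langle Tf,g\rangle\le A\|f\|_p\|g\|_r\le A .
\end{equation}
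Thus $f$ is a normalized extremizer and $g=(Tf/A)^{q-1}$.
\end{proof}

\section{Extremizers have constant argument}\label{S: argument}

No hypothesis on $A_*$ is needed in this section. Let $f\ge0$ be a normalized extremizer and let $g=(Tf/A)^{q-1}$. Then $\|g\|_r=1$ and $A=\langle f,T^*g\rangle\le\|T^*g\|_{p'}\le A$. The equality case of H\"older's inequality gives the Euler--Lagrange system
\begin{equation}\label{E: EL}
Tf=Ag^{r-1},\qquad T^*g=Af^{p-1}.
\end{equation}
Consequently $\Pi=A^{-1}(f\otimes g)\Lambda$ is a probability measure with marginals $d\mu=f^p\,dx$ and $d\nu=g^r\,dx$. The associated conditional expectations are
\[
Pu=\frac{T(fu)}{Tf},\qquad P^*v=\frac{T^*(gv)}{T^*g},\qquad\text{so that}\qquad\int u\otimes v\,d\Pi=\int(Pu)v\,d\nu=\int u(P^*v)\,d\mu .
\]
They are positive, preserve constants and integrals, and are contractions on every $L^s$. Since $A$ is the norm of $T$,
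\begin{equation}\label{E: hyper}
\Big|\int u\otimes v\,d\Pi\Big|\le\|u\|_{p,\mu}\|v\|_{r,\nu}.
\end{equation}
This setup is symmetric under the exchange of $(f,p,\mu,T,P)$ and $(g,r,\nu,T^*,P^*)$.

The following consequences of \eqref{E: hyper} are standard; for the last one compare \cite{AG}.

\begin{lemma}\label{L: Markov}
\begin{enumerate}
\item $P^*P$ and $PP^*$ are contractions from $L^s$ to $L^{\kappa s}$ for $s\ge\max\{p,r\}$.
\item There are $\theta>1$ and $1<s_0<2$ such that $P$ and $P^*$ are contractions from $L^s$ to $L^{\theta s}$ for all $s\ge2$, and from $L^{s_0}$ to $L^2$.
\item If $\int w\,d\mu=0$, then $\|Pw\|_{2,\nu}^2\le\kappa^{-1}\|w\|_{2,\mu}^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{E: hyper}, $P\colon L^p\to L^q$ and $P^*\colon L^r\to L^{p'}$ are contractions. Jensen's inequality allows us to multiply both exponents by any factor greater than $1$. This proves the first claim, since $\frac qp\cdot\frac{p'}r=\kappa$. Interpolation with $L^1$ or $L^\infty$ gives contractions $L^2\to L^{2\theta}$ for some $\theta>1$. The second claim follows from Jensen's inequality and duality. For the third, it suffices to treat bounded real $w$. Compare the terms of order $t^2$ in $\|1+tPw\|_{q,\nu}\le\|1+tw\|_{p,\mu}$.
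\end{proof}

\begin{lemma}\label{L: argument}
The functions $f$ and $g$ are positive almost everywhere. If $|\zeta_n|=1$ and $\zeta_nf$ is extremizing, then $\|\zeta_nf-c_nf\|_p\to0$ for some constants $c_n$. In particular, every extremizer is a unimodular multiple of an almost everywhere positive function.
\end{lemma}
\begin{proof}
Let $E=\{f>0\}$ and $E'=\{g>0\}$. By \eqref{E: EL}, $\Ind_E\otimes1=1\otimes\Ind_{E'}$ holds $\Lambda$-almost everywhere. As $\Lambda$ is invariant under diagonal translations, the same is true of $E+h$ and $E'+h$. Hence, by \eqref{E: hyper},
\[
m(h):=\mu(E+h)=\nu(E'+h)=\Pi\big((E+h)\times(E'+h)\big)\le m(h)^{1/p+1/r}.
\]
So $m$ takes only the values $0$ and $1$. It is continuous and $m(0)=1$, so $m\equiv1$. Thus $\int_{\X\setminus E}f(x+h)^p\,dx=0$ for all $h$. Integrating in $h$ gives $|\X\setminus E|=0$, and $g>0$ follows.

Next, $\|P\zeta_n\|_{q,\nu}=\|T(\zeta_nf)\|_q/A\to1$ and $|P\zeta_n|\le1$, so $\|P\zeta_n\|_{2,\nu}\to1$. With $c_n=\int\zeta_n\,d\mu$, Lemma \ref{L: Markov} gives
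\[
\|P\zeta_n\|_{2,\nu}^2\le|c_n|^2+\kappa^{-1}\|\zeta_n-c_n\|_{2,\mu}^2=1-(1-\kappa^{-1})\|\zeta_n-c_n\|_{2,\mu}^2 .
\]
Therefore the bounded functions $\zeta_n-c_n$ tend to zero in $L^2(\mu)$, and hence in $L^p(\mu)$. For the last assertion, note that the modulus of an extremizer is an extremizer, and take a constant sequence $\zeta_n$.
\end{proof}

\section{Extremizing sequences do not oscillate}

We keep the notation of Section \ref{S: argument}. By \eqref{E: key}, a limit quadruple with $\alpha,\beta\le1$ has $\gamma\le1$. The next lemma describes the case of near equality.

\begin{lemma}\label{L: strict}
Assume $A_*<A$. For every $\epsilon>0$ there is $\eta>0$ such that each limit quadruple with $\alpha\le1$, $\beta\le1$ and $\int\gamma\,d\Pi\ge1-\eta$ satisfies $\int\omega\,d\mu\ge1-(4+p)\epsilon$.
\end{lemma}
\begin{proof}
Assume $\epsilon<1$, and let $M$ and $\eta_0\le\epsilon$ be the constants given by Lemma \ref{L: height}. Choose $c>0$ with $\mu\{f<c\}\le\epsilon$. Then choose $k\in\N$ with $(M/c)^{p-1}(1-\epsilon)^k\le\epsilon$, and set $\eta=\eta_0/(2k)$.

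By Lemma \ref{L: products}, some $(u_n,v_n)$ generates $(\alpha^k,\beta^k,\gamma^k,\omega^k)$. Then
\[
\|fu_n\|_p^p\to\int\alpha^k\,d\mu\le1,\qquad\|gv_n\|_r^r\to\int\beta^k\,d\nu\le1,
\]
while Jensen's inequality gives
\[
\langle T(fu_n),gv_n\rangle\to A\int\gamma^k\,d\Pi\ge A(1-\eta_0/2).
\]
It follows that $\int\alpha^k\,d\mu\ge1-p\epsilon$, and that Lemma \ref{L: height} applies to $fu_n$ for large $n$.

Let $S=\{\omega<1-\epsilon\}\cap\{f\ge c\}$. On $S\cap\{fu_n\le M\}$ we have $u_n^p\le(M/c)^{p-1}u_n$. Hence
\[
\int_S\alpha^k\,d\mu=\lim_n\int_Su_n^p\,d\mu\le\epsilon^p+(M/c)^{p-1}\int_S\omega^k\,d\mu\le2\epsilon .
\]
Thus $\mu(S)\le\int_S\alpha^k\,d\mu+\int(1-\alpha^k)\,d\mu\le(2+p)\epsilon$. So $\omega\ge1-\epsilon$ outside a set of $\mu$-measure at most $(3+p)\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main} precompactness]
If $A_*=A$, some extremizing sequence has $|\{f_n\ne0\}|\to0$. Any translates of it tend weakly to zero, so precompactness fails.

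Assume $A_*<A$. First let $f_n\ge0$ be extremizing, and take the translations, subsequence and functions $f,g$ from the proof of existence. Multiply $(\alpha_N,\beta_N,\gamma_N,\omega_N)$ by the quadruple generated by $(f+\frac1N)^{-1}$ and $(g+\frac1N)^{-1}$. The product $(\alpha,\beta,\gamma,\omega)$ has $\alpha,\beta\le1$. By \eqref{E: gamma N} and monotone convergence,
\[
\int\gamma\,d\Pi=\frac1A\int\gamma_N\cdot\Big(\frac f{f+1/N}\otimes\frac g{g+1/N}\Big)\,d\Lambda\to1\qquad\text{as }N\to\infty .
\]
Moreover $\int\omega\,d\mu\le\int\omega_Nf^{p-1}\le\liminf_n\int f_nf^{p-1}$. By Lemma \ref{L: strict}, the last quantity is at least $1$. Since $\|f_n\|_p=\|f\|_p=\|f^{p-1}\|_{p'}=1$, uniform convexity gives $f_n\to f$.

For a general extremizing sequence, write $f_n=\zeta_n|f_n|$ with $|\zeta_n|=1$. The sequence $|f_n|$ is extremizing, so we may assume that $|f_n|\to f$. Then $\|f_n-\zeta_nf\|_p\to0$, and Lemma \ref{L: argument} provides a convergent subsequence.
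\end{proof}

Let $\rho$ be the supremum of $\limsup_n\|Pw_n\|_{2,\nu}$ over all real, weakly null sequences in the unit ball of $L^2(\mu)$. Define the linearized Euler--Lagrange operator
\[
\mathcal J=I-\kappa P^*P .
\]

\begin{lemma}\label{L: essential}
If $A_*<A$ or $\widehat\sigma$ vanishes at infinity, then $\kappa\rho^2<1$. Consequently, if $w_n\rightharpoonup0$ and $\mathcal Jw_n\to0$ in $L^2(\mu)$, then $w_n\to0$ in $L^2(\mu)$.
\end{lemma}
\begin{proof}
The second assertion follows from the first by applying the identity $\langle\mathcal Jw,w\rangle_\mu=\|w\|_{2,\mu}^2-\kappa\|Pw\|_{2,\nu}^2$ to real and imaginary parts.

By Lemma \ref{L: Markov}, there is $c>0$ such that
\begin{equation}\label{E: truncate}
\|P(w\Ind_{|w|>M})\|_{2,\nu}\le\|w\Ind_{|w|>M}\|_{s_0,\mu}\le M^{-c}\qquad\text{whenever }\|w\|_{2,\mu}\le1 .
\end{equation}
Given a sequence as in the definition of $\rho$, pass to a subsequence with $w_n\Ind_{|w_n|\le M}\rightharpoonup\bar w$. Then $w_n\Ind_{|w_n|>M}\rightharpoonup-\bar w$, so $\|P\bar w\|_{2,\nu}\le M^{-c}$. The sequence $\tilde w_n=w_n\Ind_{|w_n|\le M}-\bar w$ is uniformly bounded and weakly null. It satisfies $\limsup\|\tilde w_n\|_{2,\mu}\le1$ and $\|P(w_n-\tilde w_n)\|_{2,\nu}\le2M^{-c}$. So it suffices to consider uniformly bounded sequences in computing $\rho$. Since $\mu$ is equivalent to Lebesgue measure, these tend to zero weak-$*$ in $L^\infty(\X)$.

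Suppose that $\widehat\sigma$ vanishes at infinity. If $\phi$ is bounded with bounded support, then $\widehat{\phi w_n}\to0$ pointwise and boundedly, so $T(\phi w_n)\to0$ in $L^2$ by Plancherel's theorem. Approximating $f$ in $L^p$ by such $\phi$, we see that $T(fw_n)\to0$ locally in measure. Hence the uniformly bounded functions $Pw_n$ tend to zero in $L^2(\nu)$, and $\rho=0$.

Now suppose that $A_*<A$ and $\kappa\rho^2\ge1$. For $0<\epsilon<\frac12$, choose a uniformly bounded sequence $w_n$ as above with $\lim\|Pw_n\|_{2,\nu}^2\ge(1-\epsilon)/\kappa$. Put $z_n=Pw_n/(r-1)$, which is also uniformly bounded and weakly null. We may assume that $w_n^2\to a$, $z_n^2\to b$ and $w_n\otimes z_n\to H$ weak-$*$. The bounded function $D=\frac{p-1}2\,a\otimes1+\frac{r-1}2\,1\otimes b-H$ satisfies
\[
\int D\,d\Pi=\frac{p-1}2\lim_n\big(\|w_n\|_{2,\mu}^2-\kappa\|Pw_n\|_{2,\nu}^2\big)\le\frac{p-1}2\,\epsilon .
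\]
Let $k$ be large and $t=k^{-1/2}$. A subsequence of $(1+tw_n,1+tz_n)$ generates a limit quadruple with
\[
\alpha=1+\tfrac{p(p-1)}2t^2a+O(t^3),\qquad\beta=1+\tfrac{r(r-1)}2t^2b+O(t^3),\qquad\gamma=1+t^2H,\qquad\omega=1,
\]
where the errors are uniform. Multiply it by the quadruple generated by $\alpha^{-1/p}$ and $\beta^{-1/r}$, and take the $k$th power. We obtain the limit quadruple
\[
\big(1,\ 1,\ e^{-D}+O(t),\ e^{-(p-1)a/2}+O(t)\big).
\]
Here $\int e^{-D}\,d\Pi\ge1-\frac{p-1}2\epsilon$. Taking $k$ large in terms of $\epsilon$ and the sequence, we conclude from Lemma \ref{L: strict} that $\int e^{-(p-1)a/2}\,d\mu\to1$ as $\epsilon\to0$. In other words, $a\to0$ in $\mu$-measure as $\epsilon\to0$.

On the other hand, fix $M$ with $M^{-c}\le\frac14\kappa^{-1/2}$. By \eqref{E: truncate}, $\|w_n\Ind_{|w_n|\le M}\|_{2,\mu}\ge\frac14\kappa^{-1/2}$ for large $n$. Every weak-$*$ limit point of $w_n^2\Ind_{|w_n|\le M}$ is at most $\min\{a,M^2\}$. So $\int\min\{a,M^2\}\,d\mu\ge1/(16\kappa)$ for every $\epsilon$, a contradiction.
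\end{proof}

\section{Extremizers are smooth}

In this section we assume that $A_*<A$ or that $\widehat\sigma$ vanishes at infinity, so that $\kappa\rho^2<1$. By Lemma \ref{L: argument}, we may take $f$ and $g$ as in Section \ref{S: argument}. For $h\in\R^d$ put $u=u_h=\tau^hf/f$ and $v=v_h=\tau^hg/g$. Translating \eqref{E: EL} gives
\begin{equation}\label{E: translated}
Pu=v^{r-1},\qquad P^*v=u^{p-1}.
\end{equation}

\begin{lemma}\label{L: first}
We have $f^{p/2},g^{r/2}\in W^{1,2}(\X)$. The vector fields defined by $\nabla f^{p/2}=\frac p2f^{p/2}U$ and $\nabla g^{r/2}=\frac r2g^{r/2}V$ satisfy $\|U\|_{s,\mu}+\|V\|_{s,\nu}\lesssim s$ for all $1\le s<\infty$.
\end{lemma}
\begin{proof}
Let $w=u-1$, $z=v-1$ and $\Phi_p(u)=(u-1)(u^{p-1}-1)\ge0$. By \eqref{E: translated},
\[
\delta^2:=\int w\otimes z\,d\Pi=\int\Phi_p(u)\,d\mu=\int\Phi_r(v)\,d\nu .
\]
By \eqref{E: hyper}, $\delta^2\le\|\tau^hf-f\|_p\|\tau^hg-g\|_r\to0$ as $h\to0$. We claim that $\delta\lesssim|h|$ for small $h$. If not, there is a sequence of $h\to0$ along which $|h|=o(\delta)$.

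Fix a small $\eta>0$. Let $w_0=w\Ind_{|w|\le\eta}$ and $w_1=w-w_0$, and split $z$ in the same way. We have $(p-1)w^2\le(1+C\eta)\Phi_p(u)$ when $|w|\le\eta$, and $1+u^p\lesssim_\eta\Phi_p(u)$ when $|w|>\eta$. Therefore
\[
\|w_0\|_{2,\mu}^2\le\frac{1+C\eta}{p-1}\delta^2,\qquad\|w_0\|_{s,\mu}^s\lesssim\delta^2\quad(s\ge2),\qquad\|w_1\|_{s,\mu}^s\lesssim_\eta\delta^2\quad(1\le s\le p),
\]
and likewise for $z$ with $r$ in place of $p$. By \eqref{E: hyper}, $|\int w_1\otimes z_1\,d\Pi|\lesssim_\eta\delta^{2/p+2/r}=o(\delta^2)$. With $s=\max\{2,q\}$ we have $(\theta s)'\le r$, so Lemma \ref{L: Markov} gives
\[
\Big|\int w_0\otimes z_1\,d\Pi\Big|\le\|w_0\|_{s,\mu}\|z_1\|_{(\theta s)',\nu}\lesssim_\eta\delta^{2+\frac2s-\frac2{\theta s}}=o(\delta^2).
\]
By symmetry, $\int w_1\otimes z_0\,d\Pi=o(\delta^2)$.

For $\varphi\in C_c^\infty(\X)$ we have $\int(u^p-1)\varphi\,d\mu=\int(\tau^{-h}\varphi-\varphi)\,d\mu=O(|h|)$. Since $|u^p-1-pw_0|\lesssim_\eta\Phi_p(u)$, it follows that $\int w_0\varphi\,d\mu=O(|h|+\delta^2)=o(\delta)$. Thus $w_0/\delta\rightharpoonup0$ in $L^2(\mu)$, and the definition of $\rho$ gives
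\[
\delta^2\le\|Pw_0\|_{2,\nu}\|z_0\|_{2,\nu}+o(\delta^2)\le(1+C\eta)\rho\sqrt\kappa\,\delta^2+o(\delta^2).
\]
For small $\eta$ this contradicts $\kappa\rho^2<1$, and the claim follows.

Since $\Phi_p(u)\simeq(u^{p/2}-1)^2$, we have shown that $\|\tau^hf^{p/2}-f^{p/2}\|_2\lesssim|h|$. So $f^{p/2}\in W^{1,2}$ and $U\in L^2(\mu)$, and similarly for $g$ and $V$. If $h=te_j$ and $t\to0$, then $(u^{p/2}-1)/t\to\frac p2U_j$ in $L^2(\mu)$. For $0<\lambda\le p$,
\[
\big|u^\lambda-1-\tfrac{2\lambda}p(u^{p/2}-1)\big|\lesssim_\lambda(u^{p/2}-1)^2,
\]
so $(u^\lambda-1)/t\to\lambda U_j$ in $L^1(\mu)$. The same holds for $v$. We may therefore differentiate \eqref{E: translated}:
\[
PU_j=(r-1)V_j,\qquad P^*V_j=(p-1)U_j,\qquad\text{whence}\qquad U_j=\kappa P^*PU_j .
\]
By Lemma \ref{L: Markov}, $U_j$ lies in every $L^s(\mu)$ with $s<\infty$, and $\|U_j\|_{\kappa s,\mu}\le\kappa\|U_j\|_{s,\mu}$ for $s\ge\max\{p,r\}$. Iteration gives $\|U\|_{s,\mu}\lesssim s$. The bound for $V$ follows from $PU_j=(r-1)V_j$.
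\end{proof}

\begin{lemma}\label{L: Harnack}
The function $f$ is continuous, bounded and strictly positive. On $\R^d$ it vanishes at infinity and satisfies $f(x)\ge\exp(-Ce^{C|x|})$. For every $\lambda\in\R$, the integral $\int u_h^\lambda\,d\mu$ is bounded for all sufficiently small $h$. The same statements hold for $g$, $v_h$ and $\nu$.
\end{lemma}
\begin{proof}
We have $f^p\in W^{1,1}$ and $\nabla f^p=pf^pU$. So $|\nabla(f^p+\epsilon)^{1/(2d)}|\lesssim f^{p/(2d)}|U|\in L^{2d}(\X)$, uniformly in $\epsilon>0$. Hence $f^{p/(2d)}\in W^{1,2d}(\X)$. By Morrey's inequality, $f$ is continuous, bounded and vanishes at infinity.

By Lemma \ref{L: first}, $\int e^{c|U|}f^p\,dx<\infty$ for some $c>0$. Thus $G=\log(1+e^{c|U|}f^p)$ belongs to $L^{2d}(\X)$. For $0<\epsilon\le1$ put
\[
\ell_\epsilon=\log\frac{e(1+\|f\|_\infty^p)}{f^p+\epsilon}\ge1,\qquad t=\frac{f^p}{f^p+\epsilon}.
\]
Then $c|U|\le G+\log(1/f^p)\le G+\ell_\epsilon+\log(1/t)$ and $|\nabla\ell_\epsilon|=pt|U|$. Since $t\log(1/t)\le1$, we get $|\nabla\log\ell_\epsilon|\lesssim1+G$ uniformly in $\epsilon$. Morrey's inequality on balls of fixed radius gives
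\[
|\log\ell_\epsilon(x+h)-\log\ell_\epsilon(x)|\le C|h|^{1/2}\qquad\text{for all }x\text{ and }|h|\le1 .
\]
Let $\epsilon\to0$. The limit $\ell_0$ is finite at some point, so it is finite everywhere and $\ell_0(x)\le Ce^{C|x|}$. This proves positivity and the lower bound. It also gives
\[
p|\log u_h|=|\tau^h\ell_0-\ell_0|\le C'|h|^{1/2}\ell_0 .
\]
It remains to check that $\int e^{a\ell_0}\,d\mu\simeq\int f^{p(1-a)}\,dx$ is finite for some $a>0$. By \eqref{E: EL}, $f^{p-1}=T^*g/A\in L^r$. So $f\in L^{r(p-1)}$, and $r(p-1)<p$.
\end{proof}

Let $\mathcal A_\mu=\bigcap_{s<\infty}L^s(\mu)$, and define $\mathcal A_\nu$ similarly. Both are algebras.

\begin{lemma}\label{L: higher}
For every multi-index $\alpha$, we have $U_\alpha:=\partial^\alpha f/f\in\mathcal A_\mu$ and $V_\alpha:=\partial^\alpha g/g\in\mathcal A_\nu$.
\end{lemma}
\begin{proof}
Call a family of functions indexed by $h$ \textit{tame} if, for each $s<\infty$, it is bounded in $L^s(\mu)$ (or $L^s(\nu)$, as appropriate) for all sufficiently small $h\neq0$. Sums, products, $P$ and $P^*$ preserve tameness. Let $\lambda\in\R$ and $\Psi\in\mathcal A_\nu$. Then $v^\lambda\tau^h\Psi$ is tame, by Lemma \ref{L: Harnack} and the Cauchy--Schwarz inequality:
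\[
\int|v^\lambda\tau^h\Psi|^s\,d\nu\le\Big(\int|\tau^h\Psi|^{2s}v^r\,d\nu\Big)^{1/2}\Big(\int v^{2\lambda s-r}\,d\nu\Big)^{1/2}=\|\Psi\|_{2s,\nu}^s\Big(\int v^{2\lambda s-r}\,d\nu\Big)^{1/2}.
\]
If also $\nabla\Psi\in\mathcal A_\nu$, it follows that
\begin{equation}\label{E: tame}
\frac{v^\lambda\tau^h\Psi-\Psi}{|h|}=\int_0^1v_{th}^\lambda\,\tau^{th}\Big(\frac h{|h|}\cdot(\lambda\Psi V+\nabla\Psi)\Big)\,dt\quad\text{is tame.}
\end{equation}
The same statements hold for $u$ and $\mu$.

We argue by induction. Lemmas \ref{L: first} and \ref{L: Harnack} settle the case $|\alpha|\le1$. Assume the result up to order $k\ge1$, and let $|\alpha|=k$. Then $f\in W^{k,p}$ and $g\in W^{k,s}_{loc}$ for all $s<\infty$. Differentiating $Tf=Ag^{r-1}$ gives
\[
T(fU_\alpha)=Ag^{r-1}\big((r-1)V_\alpha+Q\big),
\]
where $Q$ is a polynomial in the $V_\beta$ with $|\beta|<k$. Since $\partial_jV_\beta=V_{\beta+e_j}-V_\beta V_{e_j}$, both $Q$ and $\nabla Q$ lie in $\mathcal A_\nu$. Define
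\[
W=\frac{\tau^h\partial^\alpha f-\partial^\alpha f}{|h|f}=\frac{u\,\tau^hU_\alpha-U_\alpha}{|h|},\qquad Z=\frac{v\,\tau^hV_\alpha-V_\alpha}{|h|}.
\]
For each $s$, these belong to $L^s$ when $h$ is small. Subtract the differentiated equation from its translate and divide by $|h|Tf$. We obtain
\[
PW-(r-1)Z=(r-1)\frac{v^{r-2}-1}{|h|}\,v\,\tau^hV_\alpha+\frac{v^{r-1}\tau^hQ-Q}{|h|},
\]
which is tame by \eqref{E: tame}. By symmetry $P^*Z-(p-1)W$ is tame. Hence so is $\mathcal JW$.

Suppose that $\|W\|_{2,\mu}\to\infty$ along a sequence of $h\to0$. The functions $\varphi f^{1-p}$ with $\varphi\in C_c^\infty$ are dense in $L^2(\mu)$, and
\[
\int W\varphi f^{1-p}\,d\mu=\int\partial^\alpha f\cdot\frac{\tau^{-h}\varphi-\varphi}{|h|}\,dx=O(1).
\]
So $W/\|W\|_{2,\mu}$ is weakly null and its image under $\mathcal J$ tends to zero, contrary to Lemma \ref{L: essential}. Thus $W$ is bounded in $L^2(\mu)$ for small $h$. The identity $W=\kappa P^*PW+\mathcal JW$ and Lemma \ref{L: Markov} now show that $W$ is tame, and then so is $Z$. Taking $h=te_j$ and passing to weak limits as $t\downarrow0$ gives $U_{\alpha+e_j}\in\mathcal A_\mu$ and $V_{\alpha+e_j}\in\mathcal A_\nu$.
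\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main} smoothness and decay]
By Lemma \ref{L: higher}, $\partial^\alpha f=fU_\alpha\in L^p$. Moreover $f^{p/s}U_\alpha\in W^{1,s}(\X)\subset L^\infty(\X)$ for $s=2\max\{p,d\}$. Hence $|\partial^\alpha f|\lesssim_\alpha f^{1/2}$. Together with Lemma \ref{L: Harnack}, this proves the first property. It also shows that $f$ is Schwartz as soon as it decreases rapidly.

Let $\X=\R^d$, $m(R)=\sup_{|x|\ge R}f(x)$ and $t(S)=\sigma\{|y|>S\}$. By \eqref{E: EL}, $g(x)\lesssim(m(R)+t(S))^{q-1}$ for $|x|\ge R+S$. Using \eqref{E: EL} once more, we find $c>0$ with
\[
m(R+2S)\le C\big(m(R)^\kappa+t(S)^c\big)\qquad\text{for all }R,S>0 .
\]
Recall that $m(R)\to0$ and $\kappa>1$. If $\sigma$ has compact support, choose $S$ with $t(S)=0$. Iteration from a large $R_0$ gives $m(R_0+2jS)\lesssim2^{-\kappa^j}$, which is the stated upper bound. The lower bound is in Lemma \ref{L: Harnack}.

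If all moments of $\sigma$ are finite, take $S=R$. For every $N$ and all large $R$, we get $(3R)^Nm(3R)\le\frac12R^Nm(R)+C_N$. So $R^Nm(R)$ is bounded. Conversely, $Af(x)^{p-1}=T^*g(x)\gtrsim\sigma(B(-x,1))$, so rapid decrease of $f$ forces all moments to be finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main} analyticity]
Let $\X=\T^d$ and fix an integer $m>d/2$. Let $\mathcal H$ be the complex Hilbert space $W^{m,2}(\T^d)$, which is a Banach algebra. As $f$ and $g$ are smooth and positive, $P$ and $P^*$ are bounded on $\mathcal H$. So
\[
\mathcal F(u)=u-\big(P^*(Pu)^{q-1}\big)^{1/(p-1)}
\]
is holomorphic near $1\in\mathcal H$, with $\mathcal F'(1)=\mathcal J$. By \eqref{E: translated}, $\mathcal F(u_h)=0$. Let $S_N$ be the projection onto frequencies $|\xi|\le N$. We claim that, for some $N$,
\begin{equation}\label{E: below}
\|w\|_{\mathcal H}\le N\big(\|\mathcal Jw\|_{\mathcal H}+\|S_N(fw)\|_2\big)\qquad\text{for all }w\in\mathcal H .
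\end{equation}
Otherwise there are unit vectors $w_N$ with $\mathcal Jw_N\to0$ in $\mathcal H$ and $S_N(fw_N)\to0$ in $L^2$. Then $w_N\rightharpoonup0$ in $\mathcal H$, so $w_N\to0$ in $W^{m-1,2}$. The operator $P^*P$ is composed of convolutions and multiplications by smooth functions. So for $|\alpha|=m$ the commutator $[\partial^\alpha,\mathcal J]$ maps $W^{m-1,2}$ to $L^2$, and $\mathcal J\partial^\alpha w_N\to0$ in $L^2$. By Lemma \ref{L: essential}, $\partial^\alpha w_N\to0$ in $L^2$, contradicting $\|w_N\|_{\mathcal H}=1$.

Let $\mathcal G(u)=(\mathcal F(u),S_N(fu))\in\mathcal H\times L^2$. By \eqref{E: below}, $\mathcal G'(1)$ has a bounded left inverse $B$. The inverse function theorem shows that $B\circ\mathcal G$ has a holomorphic inverse near $u=1$. For small $h$, therefore,
\[
u_h=(B\circ\mathcal G)^{-1}\big(B(0,\tau^hS_Nf)\big).
\]
Since $S_Nf$ is a trigonometric polynomial, the right side is a real analytic function of $h$ with values in $\mathcal H$. Evaluating at any point $x$ shows that $h\mapsto f(x+h)$ is real analytic near $0$.
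\end{proof}

\section{The hypotheses are needed}

For the sphere we use Littman's theorem that $T\colon L^{(d+1)/d}(\R^d)\to L^{d+1}(\R^d)$ is bounded (\cite{Littman}). Interpolation with $L^1$ shows that the pairs in the first two parts of Theorem \ref{T: sharp} are valid.

\begin{proof}[Proof of Theorem \ref{T: sharp}, first part]
For affinely independent $x_1,\dots,x_q\in\R^d$, let $\Delta$ and $R$ be the $(q-1)$-dimensional volume and the circumradius of the simplex they span. For $f\ge0$ and integers $2\le q\le d$, the coarea formula gives
\begin{equation}\label{E: sphere}
\|Tf\|_q^q=c_{d,q}\int_{R<1}\frac{(1-R^2)^{(d-q-1)/2}}{\Delta}\prod_{j=1}^qf(x_j)\,dx_1\cdots dx_q .
\end{equation}
Indeed, the kernel is a multiple of $\int\prod_j\delta(|y-x_j|^2-1)\,dy$. Subtracting the first constraint from the others gives $q-1$ linear constraints, with Jacobian proportional to $\Delta$. What remains is $\int_{\R^{d-q+1}}\delta(|y|^2+R^2-1)\,dy$.

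Replace $f$ by $f(2\,\cdot)$. Since $dq/p=dq-(q-1)$, the only effect on $\|Tf\|_q^q/\|f\|_p^q$ is to replace $R$ by $R/2$ in \eqref{E: sphere}. If $q\le d-1$ and $f>0$ almost everywhere, this strictly increases the quotient. By Lemma \ref{L: argument}, there is no extremizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: sharp}, second part]
For real $f$ we have $\|Tf\|_2^2=\langle\sigma*\sigma*f,f\rangle$, where
\[
\sigma*\sigma(x)=\frac{\Ind_{|x|<2}}{\pi^2|x|\sqrt{4-|x|^2}}\le\frac1{2\pi^2|x|}+C\sum_{j\ge0}k_j(x),\qquad k_j=2^{j/2}\Ind_{2-2^{-j}\le|x|<2}.
\]
Convolution with $k_j$ has norm $2^{j/2}$ from $L^1$ to $L^\infty$. By Littman's theorem it has norm $O(2^{-j/2})$ from $L^{3/2}$ to $L^3$. So its norm from $L^{5/4}$ to $L^5$ is $O(2^{-j/10})$, and by H\"older's inequality the $k_j$ do not contribute to $A_*$. Lieb's sharp inequality in $\R^2$ states that $\iint f(x)f(y)|x-y|^{-1}\,dx\,dy\le2\sqrt\pi\,\|f\|_{4/3}^2$ (\cite{Lieb}). Hence $A_*^2\le\pi^{-3/2}$.

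For $f=e^{-|x|^2}$ we have $\|f\|_{4/3}^2=(3\pi/4)^{3/2}$ and
\[
\|Tf\|_2^2=\frac\pi2\cdot\frac1{2\pi}\int_0^{2\pi}e^{\cos\theta-1}\,d\theta\ge\frac{5\pi}{8e}.
\]
Thus $A^2\ge\frac{5\pi}{8e}(\frac43)^{3/2}\pi^{-3/2}>1.1\,\pi^{-3/2}>A_*^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: sharp}, third part]
For $j\ge1$ let $\epsilon_j=1/(4j^2)$ and $a_j=\sqrt{(1+\epsilon_j)/5}\le\frac12$. Let $K_j$ be convolution with $1+2a_j\cos2\pi x\geq0$ on $\T$, and let $A_j=\|K_j\|_{2,6}$. By positivity, projection and translation, it suffices to test $K_j$ on the functions $\phi_t=1+\sqrt2\,t\cos2\pi x$ with $t\ge0$. With $s=t^2$,
\[
\frac{\|K_j\phi_t\|_6^6}{\|\phi_t\|_2^6}=1+\frac{3\epsilon_js-b_js^2-c_js^3}{(1+s)^3},\qquad b_j=3-\tfrac9{10}(1+\epsilon_j)^2,\quad c_j=1-\tfrac1{50}(1+\epsilon_j)^3 .
\]
Here $1.5\le b_j\le2.1$ and $0<c_j<1$. The last fraction is negative for $s>2\epsilon_j$, is at most $3\epsilon_js$, and is $\gtrsim\epsilon_j^2$ at $s=\epsilon_j$. So $A_j=1+O(\epsilon_j^2)$, and the norm is attained at some $t_j\simeq\sqrt{\epsilon_j}\simeq1/j$.

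Let $\sigma$ be the Riesz product $\prod_j(1+2a_j\cos2\pi8^jx)$. For a trigonometric polynomial $\phi$ and large $n$, define a function on $\T^n$ by
\[
\tilde\phi(x_1,\dots,x_n)=\sum_{m\in\{-1,0,1\}^n}\widehat\phi\Big(\sum_jm_j8^j\Big)e^{2\pi im\cdot x}.
\]
A relation $\sum m_j8^j=0$ with integers $|m_j|\le6$ forces $m=0$. Expanding the sixth power and then using Minkowski's inequality, we get
\[
\|T\phi\|_6=\|(K_1\otimes\dots\otimes K_n)\tilde\phi\|_6\le A_1\cdots A_n\|\tilde\phi\|_2\le A_1\cdots A_n\|\phi\|_2 .
\]
Equality holds for $f_n(x)=\prod_{j\le n}\phi_{t_j}(8^jx)$. So $A=\prod_jA_j<\infty$. Since $\sum t_j^2<\infty$, the $f_n$ converge in $L^2$ to an extremizer $f$. The integral of $f$ against the probability density $\prod_{j\le n}(1+\cos2\pi8^jx)$ is $\prod_{j\le n}(1+t_j/\sqrt2)$, which tends to infinity. Hence $f\notin L^\infty$.
\end{proof}

Finally, precompactness at non-endpoint pairs requires $\sigma$ to be both positive and finite.

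For the first point, let $\sigma$ be the Cantor--Lebesgue measure on $\T$ minus Lebesgue measure. It has non-endpoint pairs with $p<q$ by \cite{Oberlin}. Since $\widehat\sigma(3n)=\widehat\sigma(n)$, the sequence $f_n(3^{k_n}\cdot)$ is extremizing whenever $f_n$ is. If $k_n$ grows quickly enough, all its weak limit points are constants, and $T$ annihilates constants. So it has no convergent subsequence.

For the second, let $d\sigma=\Ind_{|x_1x_2|\le1}\,dx$ on $\R^2$. The density is at most $|x_1x_2|^{-\lambda}$ for every $0<\lambda<1$. By the one-dimensional Hardy--Littlewood--Sobolev inequality in each variable, all pairs $1<p<q<\infty$ are valid. But $T$ commutes with the dilations $(x_1,x_2)\mapsto(tx_1,x_2/t)$. These produce extremizing sequences all of whose translates tend weakly to zero.

\begin{thebibliography}{99}
\bibitem{AG} R. Ahlswede and P. G\'acs, \emph{Spreading of sets in product spaces and hypercontraction of the Markov operator}, Ann. Probab. 4 (1976), 925--939.
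\bibitem{Beckner} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. 102 (1975), 159--182.
\bibitem{Bonami} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier 20 (1970), 335--402.
\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.
\bibitem{Christ} M. Christ, \emph{On extremals for a Radon-like transform}, arXiv:1106.0728.
\bibitem{ChristXue} M. Christ and Q. Xue, \emph{Smoothness of extremizers of a convolution inequality}, J. Math. Pures Appl. 97 (2012), 120--141.
\bibitem{Gluck} J. Gl\"uck, \emph{Spectral gaps for hyperbounded operators}, arXiv:1802.09422.
\bibitem{GHR} C. Graham, K. Hare and D. Ritter, \emph{The size of $L^p$-improving measures}, J. Funct. Anal. 84 (1989), 472--495.
\bibitem{KS} G. Kalachev and S. Sadov, \emph{On maximizers of convolution operators in $L_p$ spaces}, Sb. Math. 210 (2019); arXiv:1712.08836.
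\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.
\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.
\bibitem{Littman} W. Littman, \emph{$L^p$--$L^q$ estimates for singular integral operators arising from hyperbolic equations}, Proc. Sympos. Pure Math. 23 (1973), 479--481.
\bibitem{Miclo} L. Miclo, \emph{On hyperboundedness and the spectrum of Markov operators}, Invent. Math. 200 (2015), 311--343.
\bibitem{Oberlin} D. Oberlin, \emph{A convolution property of the Cantor--Lebesgue measure}, Colloq. Math. 47 (1982), 113--117.
\bibitem{Pearson} M. Pearson, \emph{Extremals for a class of convolution operators}, Houston J. Math. 25 (1999), 43--54.
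\bibitem{Ritter} D. Ritter, \emph{Most Riesz product measures are $L^p$-improving}, Proc. Amer. Math. Soc. 97 (1986), 291--295.
\bibitem{Sadov} S. Sadov, \emph{Existence of convolution maximizers in $L_p(\R^n)$ for kernels from Lorentz spaces}, arXiv:2208.08783.
\bibitem{Tautges} J. Tautges, \emph{Existence and smoothness of extremizers for convolution with compactly supported measures}, arXiv:2311.07436.
\end{thebibliography}

\end{document}
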